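\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\def\GL{{\bf GL}}
\def\SL{{\bf SL}}

\begin{document}

\begin{center}
{\LARGE Roots modulo $p$ of truncated\\[4pt] holonomic series.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\noindent {\footnotesize {\bf Abstract.} Mit'kin and Heath-Brown showed that the logarithmic series, truncated at order $p$, has $O(p^{2/3})$ roots in $\FF_p$. We prove a bound $O(p^{1-\delta})$ for every transcendental holonomic series whose differential Galois group is connected or has an irreducible identity component. For an arbitrary holonomic series such a bound can fail; we show that, for almost all $p$, the set of roots is a union of Frobenius classes up to $O(p^{1-\delta})$ elements.}

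\section{Introduction.}

Let $f=\sum_{n\geq 0}a_nx^n$ be a non-zero power series with rational coefficients. Call a prime $p$ {\em admissible} if $a_0,\ldots,a_{p-1}$ are $p$-integral. For such a prime and for $c\in\FF_p$, put
\[f_p=\sum_{n<p}a_nx^n\in\FF_p[x],\qquad Z_p(f,c)=\{\alpha\in\FF_p:\ f_p(\alpha)=c\}.\]
The degree of $f_p$ is in general too large to give any information on the size of $Z_p(f,c)$. By means of Stepanov's method \cite{Stepanov}, Mit'kin \cite{Mitkin} and Heath-Brown \cite{HeathBrown} obtained the following estimate, on which Heath-Brown's bound for Heilbronn's exponential sum is based.

\begin{Theorem}[Mit'kin, Heath-Brown] There is a constant $c_1>0$ such that, for $f=-\log(1-x)$, one has $|Z_p(f,c)|\leq c_1p^{2/3}$ for all $p$ and all $c\in\FF_p$.
\label{th:known}\end{Theorem}

The exponential series can be treated in the same way \cite{Mitkin}. Both series satisfy an equation of the first order. The problem of extending Theorem \ref{th:known} to {\em holonomic} series, that is, to solutions of arbitrary linear differential equations over $\QQ(x)$, was taken up by Ghosh and Ward \cite{GhoshWard}. They obtained a power saving for a Bessel function, and a logarithmic saving for polylogarithms and polyexponentials. We know of no general result.

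Our purpose is to treat all holonomic series. Let $L$ be an operator of least order with $Lf=0$. Let ${\cal G}$ be its differential Galois group over $\Qb(x)$, and ${\cal G}^\circ$ the identity component.

\begin{Theorem}
Let $f\in\QQ[[x]]$ be holonomic and transcendental over $\QQ(x)$. Suppose that ${\cal G}$ is connected, or that ${\cal G}^\circ$ acts irreducibly on the solutions of $L$. There are constants $c_2,\delta>0$, depending only on $f$, such that
\begin{equation}|Z_p(f,c)|\leq c_2\,p^{1-\delta}\label{eq:main}\end{equation}
for every admissible prime $p$ and every $c\in\FF_p$.
\label{th:main}\end{Theorem}

The group ${\cal G}$ is connected for the polylogarithms $\sum x^n/n^m$, the multiple polylogarithms, the polyexponentials $\sum x^n/(n!\,n^m)$, Euler's series $\sum n!\,x^n$ and the Bessel function $J_0$. The second hypothesis covers, for instance, all equations of order two with ${\cal G}\supset\SL_2$, and their symmetric powers. We make no attempt to compute $\delta$, and we do not improve the exponents in the few cases where a power saving was known.

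Some hypothesis on ${\cal G}$ is needed. Consider the transcendental holonomic series
\[f=\bigl((1-4x)^{-1/2}-1\bigr)\sum_{n\geq0}\binom{2n}{n}^2x^n.\]
For odd $p$, the two factors are congruent modulo $(p,x^p)$ to polynomials of degree $(p-1)/2$, the first being $(1-4x)^{(p-1)/2}-1$. So $f_p$ is the product of these polynomials, and it vanishes at every $\alpha$ for which $1-4\alpha$ is a non-zero square.

The next theorem says that conditions of this kind account for all large sets of roots. Let $\overline C$ be the smooth projective curve whose function field is the fixed field of ${\cal G}^\circ$. It is a Galois cover of the $x$-line with group $\Gamma={\cal G}/{\cal G}^\circ$. Let $C$ be the affine curve obtained by removing the points above a sufficiently large finite set, specified in Section \ref{sec:rings}. For $p$ large we reduce $C$ to a curve $C_k$ over $k=\overline{\FF}_p$. As $L$ is defined over $\QQ$, the cover is isomorphic to its conjugates, so $x\mapsto x^p$ lifts to $|\Gamma|$ morphisms $\phi:C_k\to C_k$. The sets
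\[X_\phi=\{x(z):\ z\in C(k),\ \phi(z)=z\}\subset\FF_p\]
are the usual {\em Frobenius classes} of the cover. Together they contain all but a bounded number of elements of $\FF_p$. Finally, let $C_0$ be the quotient of $\overline C$ by the subgroup of $\Gamma$ which fixes all the characters of ${\cal G}^\circ$.

\begin{Theorem}
Let $f\in\QQ[[x]]$ be holonomic. There are constants $c_3,\delta>0$ and a set ${\cal E}$ of primes, having $O(X^{1/2})$ elements up to $X$, with the following property. For every admissible prime $p\notin{\cal E}$, every $c\in\FF_p$ and every Frobenius class $X_\phi$,
\[X_\phi\subset Z_p(f,c)\qquad\mbox{or}\qquad|X_\phi\cap Z_p(f,c)|\leq c_3\,p^{1-\delta}.\]
If $C_0$ has genus zero, then ${\cal E}$ is finite.
\label{th:structure}\end{Theorem}

The curve $C_0$ is the $x$-line under either hypothesis of Theorem \ref{th:main}. Indeed, an irreducible ${\cal G}^\circ$ is reductive with scalar centre, so each of its characters has a power which is a power of the determinant. It is also the $x$-line when ${\cal G}^\circ$ has no non-trivial character, as for Picard--Fuchs equations (\cite{Deligne}, 4.2.9). When $C_0$ has positive genus, we do not know whether ${\cal E}$ can be taken finite.

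In Stepanov's method, the difficult point is to show that the auxiliary polynomial is not zero. We reduce it to a question on stable ideals. In Section \ref{sec:rings} we attach to $f$ a connected linear group $G$, and a derivation $D$ of the ring ${\cal A}=\Qb[C\times G]$. An ideal $J$ is {\em stable} if $DJ\subset J$. In characteristic zero, Picard--Vessiot theory gives the following (\cite{PutSinger}, Chapter 1).

\begin{Proposition} For every algebraically closed field $\Omega\supset\Qb$, the ring $\Omega(C)\otimes\Omega[G]$ has no stable ideal other than $(0)$ and $(1)$.
\label{prop:PV}\end{Proposition}

In characteristic $p$ every $p$-th power generates a stable ideal. We prove that stable ideals nevertheless contain nothing of small degree.

\begin{Proposition} There are a constant $\eta>0$ and a set ${\cal E}$ as in Theorem \ref{th:structure} with the following property. Let $p\notin{\cal E}$, and let $\Omega\supset k$ be algebraically closed. Then a stable ideal of $\Omega[C\times G]$ which contains a non-zero element of degree at most $p^\eta$ is the unit ideal.
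\label{prop:stable}\end{Proposition}

\subsection{Plan of the article and structure of the proofs.}

Section \ref{sec:rings} shows that all the polynomials $f_p$ come from solutions of one system defined in characteristic zero, and collects the degree estimates that we need.

Proposition \ref{prop:stable} is proved in Section \ref{sec:stable}. The principle of controlling the vanishing of auxiliary functions through stable ideals is due to Nesterenko, in characteristic zero (see \cite{Nesterenko}). A proper stable ideal containing an element of small degree gives a proper subgroup $H$ of $G$. Fuchs's relation, used as by Bertrand and Beukers \cite{BertrandBeukers}, shows that $H$ lies in no proper subgroup of bounded degree. Jordan's theorem then leaves only the characters of $G$ to be examined. This division into subgroups of bounded degree and characters is the one used by Hrushovski \cite{Hrushovski} to compute differential Galois groups.

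In Section \ref{sec:proofs} we carry out Stepanov's construction, in the geometric form given to it by Bombieri \cite{Bombieri}. The auxiliary function is built on the closure of an orbit of $G$. The irreducibility of this orbit is the source of the alternative in Theorem \ref{th:structure}.

\section{Differential rings.\label{sec:rings}}

\subsection{The system satisfied by the truncations.}

We may suppose that $L\in\ZZ[x][d/dx]$. Let $r$ be its order, and let $e\geq r$ bound the degrees of its coefficients. Applying $L$ to $\sum_{n<p}a_nx^n$ gives a polynomial of degree less than $p+e$. It is divisible by $x^{p-r}$, since $Lf=0$. So, for admissible $p>e$,
\[Lf_p=\sum_{|j|\leq e}b_j\,x^{p+j},\qquad b_j\in\FF_p.\]
The derivative of $x^p$ is zero. Hence $u=f_p$, $\beta_j=b_jx^p$ is a solution modulo $p$ of
\begin{equation}Lu=\sum_{|j|\leq e}\beta_jx^j,\qquad\beta_j'=0,\label{eq:system}\end{equation}
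and this system does not depend on $p$. We regard it as a first order system for the vector $U=(u,\ldots,u^{(r-1)},(\beta_j))$, of length $s=r+2e+1$.

By variation of constants, the Picard--Vessiot field of (\ref{eq:system}) is obtained from that of $L$ by adjoining primitives. Its Galois group is therefore an extension of ${\cal G}$ by a vector group. Let $G\subset\GL_s$ be the identity component, and $\Lg$ its Lie algebra. Then $G$ has the same fixed field and the same characters as ${\cal G}^\circ$.

We use the Kolchin--Kovacic reduction: over a $C_1$-field, a system with connected Galois group $G$ is equivalent to a system whose matrix lies in $\Lg$ (\cite{PutSinger}, Proposition 1.31 and Corollary 1.32). Thus a change of unknowns $U=BY$, with $B\in\GL_s(\Qb(C))$, transforms (\ref{eq:system}) into
\begin{equation}Y'=AY,\qquad A\in\Lg\otimes\Qb(C).\label{eq:reduced}\end{equation}
We now fix the affine curve $C\subset\overline C$. It is the inverse image of an open subset of $\Aff^1$ defined over $\QQ$, chosen so that $x:C\to\Aff^1$ is \'etale and $A,B,B^{-1}$ are regular on $C$. Let $\ell$ be the first row of $B$, so that $u=\ell\, Y$.

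Write $g$ for the matrix of coordinate functions on $G$. The derivation $D$ of ${\cal A}=\Qb[C\times G]$ is defined by
\[D|_{\Qb[C]}=\frac{d}{dx},\qquad Dg=Ag.\]
It commutes with right translations by $G$. Since $G$ is the Galois group of (\ref{eq:reduced}), the ring $\Qb(C)\otimes\Qb[G]$ is its Picard--Vessiot ring. It is a simple differential ring, and remains so when the constants are extended. This is Proposition \ref{prop:PV}.

Let $G'$ be the derived group. We fix an isomorphism $G/G'\cong\GG_m^l\times\GG_a^{l'}$, and call $\chi_1,\ldots,\chi_l$ the coordinates of the first factor. For $\nu\in\ZZ^l$ put
\[\chi^\nu=\prod_i\chi_i^{\nu_i},\qquad\omega_\nu=\frac{D\chi^\nu}{\chi^\nu}\,dx.\]
This is a regular differential form on $C$, linear in $\nu$. If $\omega_\nu=dR/R$ with $R\in\Qb(C)^\times$, then $\chi^\nu/R$ is a constant of the Picard--Vessiot ring. Therefore
\begin{equation}\omega_\nu\in d\log\Qb(C)^\times\quad\Longrightarrow\quad\nu=0.\label{eq:independent}\end{equation}

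\subsection{Reduction modulo $p$.}

Let $q\in\overline C-C$, with local parameter $t$. By the Hukuhara--Turrittin theorem (\cite{PutSinger}, Chapter 3), over some field $\Qb((t^{1/m}))$ the system (\ref{eq:reduced}) is an iterated extension of systems of rank one. We call their residues the {\em exponents} at $q$. We fix a number field $K$ which contains the exponents, and over which all the preceding objects and the points $q$ are defined.

For each $p$ we choose a prime $\pp$ of $K$ above it, and an embedding of its residue field in $k$. We discard finitely many $p$, so that everything has good reduction, and we keep the same notation for the reductions. In particular, $G$ and $G'$ remain smooth and connected, with quotient $\GG_m^l\times\GG_a^{l'}$, and ${\rm Lie}\,G'=[\Lg,\Lg]$. Put
\[\epsilon=\frac{1}{2([K:\QQ]+l+2)}.\]

\begin{Lemma} Fix $\lambda_1,\ldots,\lambda_h\in K$. For $p$ large, a congruence $\sum m_i\lambda_i\equiv0\pmod\pp$, with integers $|m_i|\leq p^\epsilon$, is an equality.
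\label{lem:norm}\end{Lemma}

\noindent{\bf Proof.} After clearing a fixed denominator, the norm of $\sum m_i\lambda_i$ is an integer divisible by $p$, of size $O(p^{1/2})$.

\subsection{Degrees.}

We embed $C$ in an affine space, with $x$ among the coordinates, and we embed $G$ by the entries of $g$ and $g^{-1}$. The degree of a regular function is the least degree of a polynomial representing it. On $C$ it agrees, up to constant factors, with the number of poles; for rational functions on $C$ we use the number of poles. The degree of a closed set is the sum of the degrees of its components.

We use the following facts, valid over any algebraically closed field. Here $d\geq2$, and $\kappa$ depends only on the number of variables.

\begin{itemize}
\item A closed set defined by equations of degree $\leq d$ has degree $\leq d^\kappa$. A closed set of degree $\leq d$ can be defined by equations of degree $\leq d$. The closure of a linear projection of a closed set has no larger degree \cite{Heintz}.
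\item If an ideal $J$ is generated in degree $\leq d$, then $(\sqrt J)^m\subset J$ for some $m\leq d^\kappa$ \cite{Kollar}.
\item On an irreducible variety of dimension $n$ and degree $\leq d$, the regular functions of degree $\leq N$ form a space of dimension at least $\binom{N+n}{n}$ and at most $d\binom{N+n}{n}$ \cite{Chardin}.
\end{itemize}

The next lemma replaces the fact, special to characteristic zero, that the minimal primes of a stable ideal are stable. We take $d$ at least as large as the degrees of the equations of $C$ and $G$.

\begin{Lemma} Let $\Omega\supset k$ be algebraically closed, and let $\partial$ be a derivation of ${\cal R}=\Omega[C\times G]$ or of ${\cal R}=\Omega[G]$. Let $J$ be an ideal generated in degree $\leq d$, with $d^\kappa<p$, and let $\qq$ be a minimal prime of $J$. If $J$ is contained in a proper $\partial$-stable ideal $J'$ of ${\cal R}_\qq$, then $\partial\qq\subset\qq$.
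\label{lem:minimal}\end{Lemma}

\noindent{\bf Proof.} Let $u\in\qq$, and let $m\geq1$ be least with $u^m\in J'$. We have $m\leq d^\kappa<p$, and $mu^{m-1}\partial u\in J'$. By minimality of $m$, the element $\partial u$ is not a unit of ${\cal R}_\qq$.

\section{Stable ideals.\label{sec:stable}}

This section is devoted to Proposition \ref{prop:stable}. Call $p$ {\em resonant} if, over some algebraically closed field $\Omega\supset k$, there is a relation
\begin{equation}\omega_\nu=\frac{dR}{R},\qquad 0<\max_i|\nu_i|\leq p^\epsilon,\qquad R\in\Omega(C)^\times,\qquad\deg R\leq p^\epsilon.\label{eq:resonant}\end{equation}
The set ${\cal E}$ will consist of the resonant primes and finitely many others. Its size is estimated in Lemma \ref{lem:resonant}, at the end of the section.

We argue by contradiction. Suppose that, for each $p$ in an infinite set of non-resonant primes, we are given a field $\Omega$ and a proper stable ideal of $\Omega[C\times G]$ containing an element $P\neq0$ of degree $\leq p^\eta$. We fix a non-principal ultrafilter on this set of primes. Until the end of the proof, assertions are meant to hold for all $p$ in some member of the ultrafilter. The ultraproduct $\Omega^*$ of the fields $\Omega$ is an algebraically closed extension of $K$.

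A quantity is {\em bounded} if it is $O(1)$. It is {\em small} if it is $O(p^{\kappa'\eta})$, with $\kappa'$ depending only on $C$, $G$ and $A$. Only finitely many exponents $\kappa'$ occur below. We choose $\eta$ so that all the small quantities that occur are less than $p^\epsilon$.

\subsection{The subgroup attached to a stable ideal.}

An irreducible closed set $Z\subset C\times G$ is {\em invariant} if its ideal is stable. Such a set dominates $C$, because $D(x-x_0)=1$ for every constant $x_0$.

\begin{Lemma} There are an invariant set $Z$ and a closed subgroup $H\neq G$, both of small degree, such that every non-empty fibre of $Z\to C$ is a coset $gH$.
\label{lem:torsor}\end{Lemma}

\noindent{\bf Proof.} Let $W_j\subset\Omega[G]$ be the space of functions of degree $\leq j$. The space $\Omega(C)\otimes W_j$ is stable under $D$. Put $h=\dim W_{\deg P}$ and $J=(P,DP,\ldots,D^hP)$. Then $J$ is generated in small degree. Its generators are linearly dependent over $\Omega(C)$, so $J$ generates a stable ideal of $\Omega(C)\otimes\Omega[G]$.

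Suppose that no component of the zero set of $J$ dominates $C$. Then $J$ contains a non-zero polynomial in $x$ of small degree. This degree is less than $p$, so some derivative of the polynomial is a non-zero constant. This is impossible, as $J$ lies in a proper stable ideal. So some component $Z$ dominates $C$. It is invariant by Lemma \ref{lem:minimal}, and $Z\neq C\times G$ since $P\neq0$.

For $\gamma\in G(\Omega)$, the translate $Z\gamma$ is invariant too. The sum of the ideals of $Z$ and $Z\gamma$ is stable, and contains equations of small degree for both sets. By Lemma \ref{lem:minimal}, the components of $Z\cap Z\gamma$ are invariant. If $Z\gamma$ meets $Z$ and differs from it, we replace $Z$ by one of these components. The dimension drops and the degree remains small. After at most $\dim G$ steps, every $Z\gamma$ is equal to $Z$ or disjoint from it.

Put $H=\{\gamma:Z\gamma=Z\}$. If $(z,g)$ and $(z,g_1)$ lie in $Z$, then $Zg^{-1}g_1$ meets $Z$, so $g^{-1}g_1\in H$. The fibres are therefore cosets of $H$. It follows that $H$ has small degree and that $H\neq G$.

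\medskip

We give $H$ its reduced structure. The index $[H:H^\circ]$ is small, hence prime to $p$.

\medskip

\noindent{\bf Remark.} Let $u$ be a quotient of two regular functions of small degree on $Z$, constant on the general fibre of $Z\to C$. Then {\em $u$ is a rational function on $C$, of small degree}. Indeed, the closure of the image of $Z$ in $C\times\Aff^1$ is a curve of small degree. Its projection to $C$ is generically injective and has degree less than $p$, so it is birational.

\subsection{Stable ideals of bounded degree along $G$.}

\begin{Lemma} Let $H^*\subset G$ be a non-empty closed set with $HH^*=H^*$. Then no non-zero function of bounded degree vanishes on $H^*$.
\label{lem:bounded}\end{Lemma}

\noindent{\bf Proof.} Suppose that, for a fixed $j$, the space ${\cal N}_0\subset W_j$ of functions vanishing on $H^*$ is not zero. We may assume that its dimension $m$ is independent of $p$. For $(z,g)\in Z$, the functions in $W_j$ vanishing on $gH^*$ form the translate of ${\cal N}_0$ by $g$. This space depends only on $z$, since $HH^*=H^*$. By the Remark, the ratios of its Pl\"ucker coordinates are rational functions of small degree on $C$. They define a subspace ${\cal N}\subset\Omega(C)\otimes W_j$ of dimension $m$.

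The elements of ${\cal N}$ are those which vanish on all the invariant sets $Z\gamma$, $\gamma\in H^*$. So ${\cal N}$ is stable under $D$, and it generates a proper ideal of $\Omega(C)\otimes\Omega[G]$.

The line $\bigwedge^m{\cal N}$ extends to a line subbundle ${\cal L}$ of ${\cal O}_{\overline C}\otimes\bigwedge^mW_j$, of degree $-d$, with $d\geq0$ small. We claim that $d$ is bounded. The derivation $D$ induces a connection $\nabla$ on ${\cal L}$, regular on $C$. For $q\in\overline C-C$, choose a local generator $v_q$ of ${\cal L}$ having one coordinate equal to $1$, and write $\nabla v_q=\theta_q\,v_q$. The residue theorem gives Fuchs's relation
\begin{equation}d=\sum_{q}{\rm Res}_q\,\theta_q\quad\mbox{in }\Omega.\label{eq:fuchs}\end{equation}
The coordinates of $v_q$ lie in $\Omega[[t]]$. Looking at the coordinate equal to $1$, we see that $\theta_q$ has a pole of bounded order.

Now take the ultraproduct of these series, coefficient by coefficient. We obtain a subsystem of rank one, over $\Omega^*((t))$, of the characteristic zero system on $\bigwedge^mW_j$. The latter is a subquotient of a tensor construction on (\ref{eq:reduced}). So, after ramification, it is an iterated extension of systems of rank one whose residues are integer combinations of the exponents at $q$. By the Jordan--H\"older theorem our subsystem is isomorphic to one of these. An isomorphism changes the residue by a rational number. The ultraproduct of the numbers ${\rm Res}_q\,\theta_q$ therefore lies in $K$.

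Thus (\ref{eq:fuchs}) reads $d\equiv\lambda\pmod\pp$, with $\lambda\in K$ independent of $p$. Lemma \ref{lem:norm} gives $d=\lambda$, which proves the claim.

The space ${\cal N}$ now has a basis whose coordinates are rational functions of bounded degree. The ultraproduct of these bases spans a non-zero $D$-stable subspace of $\Omega^*(C)\otimes\Omega^*[G]$. By Proposition \ref{prop:PV} it generates the unit ideal. An identity expressing this involves finitely many elements of $\Omega^*$. By \L o\'s's theorem, ${\cal N}$ generates the unit ideal too, which is a contradiction.

\subsection{End of the proof of Proposition \ref{prop:stable}.}

We first record a consequence of Lemma \ref{lem:minimal}.

\begin{Lemma} Let $H_1\subset G$ be a connected closed subgroup of small degree. Let $I$ be an ideal of $\Omega[G]$ whose zero set contains $1$ and is defined by elements of $I$ of small degree. If $I$ is stable under the left-invariant vector fields from ${\rm Lie}\,H_1$, then $I$ vanishes on $H_1$.
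\label{lem:lie}\end{Lemma}

\noindent{\bf Proof.} The sum of $I$ and the ideal of $H_1$ is stable under these fields. By Lemma \ref{lem:minimal}, they are tangent to every component of its zero set. Such a component has dimension at least $\dim H_1$, so it equals $H_1$.

\medskip

Put $\Lh={\rm Lie}\,H$. We proceed in three steps.

\medskip

\noindent{\bf (1).} {\em The group $H$ contains $G'$.} The normalizer of $\Lh$ in $G$ contains $H$ and is defined by equations of bounded degree. By Lemma \ref{lem:bounded} it is $G$. So $\Lh$ is an ideal, and the adjoint action gives a representation $\rho:G\to\GL(\Lg/\Lh)$ of bounded degree. Its differential vanishes on $\Lh$. Lemma \ref{lem:lie}, applied to the entries of $\rho-1$, gives $\rho(H^\circ)=1$.

Hence $\rho(H)$ is finite, of order prime to $p$. Its representation lifts to characteristic zero, so Jordan's theorem gives an abelian subgroup of bounded index. This subgroup is diagonal in some basis $(e_i)$ of $\Lg/\Lh$. Let $G_1$ be the inverse image under $\rho$ of the group of diagonal matrices. It is defined by equations of bounded degree, and $HG_1$ is a union of boundedly many translates of $G_1$. If $G_1\neq G$, a product of translates of one equation of $G_1$ would be a non-zero function of bounded degree vanishing on $HG_1$. So $G_1=G$, by Lemma \ref{lem:bounded}.

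It follows that $[e_i,e_j]\in\Omega e_i\cap\Omega e_j=0$ for $i\neq j$. Thus $\Lh\supset[\Lg,\Lg]={\rm Lie}\,G'$. Lemma \ref{lem:lie}, applied to $G'$ and the ideal of $H$, gives $G'\subset H$.

\medskip

\noindent{\bf (2).} {\em A character $\chi^\nu$, with $\nu\neq0$ small, is trivial on $H$.} By the Jordan decomposition, the image of $H$ in $G/G'$ is a product $H_m\times H_a\subset\GG_m^l\times\GG_a^{l'}$. Suppose that $H_a\neq\GG_a^{l'}$. A non-zero linear form on $\GG_a^{l'}$ then has a differential vanishing on $\Lh$. It vanishes on $H^\circ$ by Lemma \ref{lem:lie}, and so on $H$, because $[H:H^\circ]$ is prime to $p$. This contradicts Lemma \ref{lem:bounded}.

As $G'\subset H\neq G$, we get $H_m\neq\GG_m^l$. The group $H_m$ has small degree, so a non-zero polynomial of small degree vanishes on it. Distinct characters of $H_m$ are linearly independent, so two monomials of this polynomial agree on $H_m$. Their quotient is the required character.

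\medskip

\noindent{\bf (3).} The function $\chi^\nu$ is constant on the fibres of $Z\to C$. By the Remark, it coincides on $Z$ with some $R\in\Omega(C)^\times$ of small degree. Since $Z$ is invariant we may apply $D$ to this equality, and we find $\omega_\nu=dR/R$. So $p$ is resonant, contrary to our assumption.

\medskip

To complete the proof we must count the resonant primes.

\begin{Lemma} There are $O(X^{1/2})$ resonant primes up to $X$. If $C_0$ has genus zero, there are finitely many.
\label{lem:resonant}\end{Lemma}

\noindent{\bf Proof.} Let $\Lambda\subset\ZZ^l$ be the group of those $\nu$ for which $\omega_\nu$ has, in characteristic zero, only simple poles with integer residues. Suppose that (\ref{eq:resonant}) holds, with $p$ large. The form $dR/R$ has only simple poles, with residues ${\rm ord}_qR$. The polar coefficients of $\omega_\nu$ at a point $q\in\overline C-C$ are fixed linear forms in $\nu$ over $K$. By Lemma \ref{lem:norm}, we get $\nu\in\Lambda$ and ${\rm Res}_q\,\omega_\nu={\rm ord}_qR$. Moreover $R$ has no zero or pole on $C$, since $\deg R<p$.

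Suppose first that $C_0$ has genus zero. Let $\Gamma_0$ be the Galois group of $\overline C\to C_0$, and let $\nu\in\Lambda$. If an automorphism $\tau$ of the Picard--Vessiot field lifts an element of $\Gamma_0$, then $\tau(\chi^\nu)/\chi^\nu$ is fixed by $G$, and so lies in $\Qb(C)$. Hence the trace of $\omega_\nu$ to $C_0$ differs from $|\Gamma_0|\,\omega_\nu$ by an element of $d\log\Qb(C)^\times$. But this trace has simple poles with integer residues on a rational curve, so it is itself a logarithmic differential. By (\ref{eq:independent}), $\nu=0$. Thus $\Lambda=0$, and no large prime is resonant.

In general, attach to $\nu\in\Lambda$ the line bundle ${\cal O}_{\overline C}\bigl(\sum_q({\rm Res}_q\,\omega_\nu)\,q\bigr)$ with the regular connection $d+\omega_\nu$. Line bundles of degree zero with a regular connection are parametrized by the universal vector extension $J^\natural$ of the Jacobian of $\overline C$, compatibly with reduction \cite{MazurMessing}. We obtain a homomorphism $\psi:\Lambda\to J^\natural(K)$, which is injective by (\ref{eq:independent}). In the situation of (\ref{eq:resonant}), the function $1/R$ is a horizontal generator of the reduced bundle. So $\psi(\nu)$ reduces to $0$ modulo $\pp$.

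In a fixed projective embedding of $J^\natural$, the logarithmic height of $\psi(\nu)$ is $O(|\nu|^2)$ (\cite{Serre}, Proposition 5). As $\psi(\nu)\neq0$, it reduces to $0$ at $O(|\nu|^2)$ primes at most. Summing over $0<|\nu|\leq X^\epsilon$ gives $O(X^{\epsilon(l+2)})=O(X^{1/2})$.

\section{Proof of Theorems \ref{th:main} and \ref{th:structure}.\label{sec:proofs}}

Let $p\notin{\cal E}$ be admissible and large. Fix $c\in\FF_p$ and a lifting $\phi:C_k\to C_k$ of $x\mapsto x^p$. In this section all implied constants depend only on $f$. By Section \ref{sec:rings}, there is a vector $Y\in k[C]^s$, of degree $O(p)$, such that
\[Y'=AY,\qquad f_p=\ell\,Y.\]

\subsection{The variety attached to a solution.}

Put $E=k(C)$, and let $\Omega$ be an algebraic closure of $E$. The morphism $\phi$ is inseparable of degree $p$. So $\phi^*E=E^p$, which is the kernel of $d/dx$ on $E$. Let $\xi\in C(\Omega)$ be the generic point, and put $v=Y(\xi)\in\Omega^s$. The closure ${\cal O}$ of the orbit $G(\Omega)v$ has bounded degree, and it is irreducible because $G$ is connected. Let $n\leq s$ be its dimension.

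\begin{Lemma} There is an irreducible closed set $V\subset C_k\times\Aff^s$, of dimension $n+1$ and bounded degree, whose fibre at the point $\phi(\xi)\in C(\Omega)$ is ${\cal O}$. It contains $(\phi(z),Y(z))$ for every $z\in C(k)$.
\label{lem:V}\end{Lemma}

\noindent{\bf Proof.} Choose a bounded $j$ such that ${\cal O}$ is defined by equations of degree $\leq j$. These equations are spanned by the space $I$ of polynomials $Q\in E[y_1,\ldots,y_s]$, of degree $\leq j$, for which
\begin{equation}Q(gY)=0\quad\mbox{in }E\otimes k[G].\label{eq:orbit}\end{equation}
This is a linear system of bounded size, whose coefficients have degree $O(p)$. The reduced echelon basis of $I$ therefore has coefficients of degree $O(p)$.

Differentiate (\ref{eq:orbit}) with respect to $x$, keeping $g$ fixed. Writing $Q'$ for the polynomial with differentiated coefficients, we get
\[Q'(gY)+dQ_{gY}(gAY)=0.\]
The second term is the derivative of (\ref{eq:orbit}) along the vector field $g\mapsto gA$, which is tangent to $G$. It is therefore zero, and $Q'\in I$. If $Q$ belongs to the reduced echelon basis, all pivot coefficients of $Q'$ vanish, so $Q'=0$.

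This basis is thus the image under $\phi^*$ of polynomials $\tilde Q_i\in E[y]$, whose coefficients have bounded degree. Let $V$ be the closure in $C_k\times\Aff^s$ of their zero set in $\Aff^s_E$. It has the stated fibre, dimension and degree. It contains $(\phi(\xi),Y(\xi))$, and so all the specializations of this point.

\subsection{The auxiliary function.}

Consider on $C_k\times\Aff^s$ the function $R(w,y)=\ell(w)y-c$. If $\phi(z)=z$, then $(z,Y(z))$ lies in $V$, and
\begin{equation}R(z,Y(z))=f_p(x(z))-c.\label{eq:value}\end{equation}

\begin{Proposition} If $R$ does not vanish identically on $V$, then
\[|X_\phi\cap Z_p(f,c)|=O(p^{1-\delta}),\qquad\delta=\frac{\eta}{s+2}.\]
\label{prop:stepanov}\end{Proposition}

\noindent{\bf Proof.} Since $V$ is irreducible, the set
\[W=\{(z,w,y)\in C_k\times V:\ z=w,\ R(w,y)=0\}\]
has dimension at most $n$. Its degree is bounded. We may suppose that $\eta\leq1/2$, and we put
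\[N=\lfloor p^\eta\rfloor,\qquad M=\lfloor N^{1+1/(s+2)}\rfloor<p.\]
Let ${\cal D}$ be the derivation of $k[C\times C\times\Aff^s]$ which acts as $d/dx$ on functions of $z$, kills functions of $w$, and satisfies ${\cal D}y=A(z)y$. If $\Phi(z,w,y)$ has degree $\leq N$, then ${\cal D}^j\Phi$ has degree $O(M)$ for $j<M$. So the requirement
\begin{equation}{\cal D}^j\Phi=0\ \mbox{ on }W\qquad(0\leq j<M)\label{eq:conditions}\end{equation}
imposes $O(M^{n+1})$ linear conditions on $\Phi$. The restrictions to $C_k\times V$ of the polynomials of degree $\leq N$ form a space of dimension at least $N^{n+2}/(n+2)!$. As $n\leq s$, we have $M^{n+1}=o(N^{n+2})$. For $p$ large there is therefore a $\Phi$ of degree $\leq N$ which satisfies (\ref{eq:conditions}) and does not vanish identically on $C_k\times V$.

Put $\Psi(z)=\Phi(z,\phi(z),Y(z))$. This is a regular function on $C_k$, of degree $O(Np)$. Since $d\phi=0$ and $Y'=AY$, we have
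\begin{equation}\Psi^{(j)}(z)=({\cal D}^j\Phi)(z,\phi(z),Y(z))\qquad(j\geq0).\label{eq:derivatives}\end{equation}

Let us show that $\Psi\neq0$. Define $P\in\Omega[C\times G]$ by
\[P(z,g)=\Phi(z,\phi(\xi),gv).\]
Here $\phi(\xi)$ and $v$ have their coordinates in $\Omega$, the field of scalars, on which $D$ acts trivially. The degree of $P$ is at most $N$. By Lemma \ref{lem:V}, the orbit of $v$ is dense in a geometric generic fibre of $V\to C_k$, so $P\neq0$. Moreover
\[(D^jP)(z,g)=({\cal D}^j\Phi)(z,\phi(\xi),gv).\]
If $\Psi=0$, then (\ref{eq:derivatives}) shows that all the $D^jP$ vanish at the point $(\xi,1)$. They would then generate a proper stable ideal, contrary to Proposition \ref{prop:stable}.

Now let $z$ be a fixed point of $\phi$ with $f_p(x(z))=c$. By (\ref{eq:value}), the point $(z,\phi(z),Y(z))$ lies in $W$. By (\ref{eq:conditions}) and (\ref{eq:derivatives}), $\Psi^{(j)}(z)=0$ for $j<M$. As $x-x(z)$ is a local parameter and $M<p$, the function $\Psi$ vanishes at $z$ to order at least $M$. The number of these points is therefore $O(Np/M)=O(p^{1-\delta})$.

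\medskip

Theorem \ref{th:structure} follows. If $R$ vanishes on $V$, then $X_\phi\subset Z_p(f,c)$ by (\ref{eq:value}). Otherwise Proposition \ref{prop:stepanov} applies.

\subsection{End of the proof of Theorem \ref{th:main}.}

Here ${\cal E}$ is finite, and finitely many primes can be absorbed in $c_2$. There are at most $|\Gamma|$ Frobenius classes, and they miss a bounded number of elements of $\FF_p$. By Proposition \ref{prop:stepanov}, it is enough to show that $R$ cannot vanish on $V$ when $p$ is large.

Suppose that it does. We claim that there is a non-zero polynomial $Q$ over $k$, of bounded degree, with
\begin{equation}Q(x,x^p,f_p)=0.\label{eq:relation}\end{equation}

\noindent{\bf (1).} Suppose that ${\cal G}$ is connected. Then $C\subset\Aff^1$ and there is a single Frobenius class. So $f_p-c$ vanishes at all but a bounded number of points of $\FF_p$. Since $\deg f_p<p$, we get $T_1\cdot(f_p-c)=T_2\cdot(x^p-x)$, with $T_1,T_2\in\FF_p[x]$ of bounded degree and $T_1\neq0$. This is a relation (\ref{eq:relation}).

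\medskip

\noindent{\bf (2).} Suppose that ${\cal G}^\circ$ is irreducible. The equations $\beta_j=0$ define a subsystem of (\ref{eq:system}). In the coordinates $Y$ it is given by a constant $G$-stable subspace $S$, isomorphic to the solution space of $L$. The group $G$ acts irreducibly on $S$ and trivially on the quotient by $S$, and $\ell$ is not identically zero on $S$. These properties persist modulo large primes.

The vectors $gv-v$, for $g\in G(\Omega)$, span a $G$-stable subspace of $S\otimes\Omega$. Since $R$ vanishes on $V$, this subspace is killed by $\ell(\phi(\xi))$. The point $\phi(\xi)$ is generic over $k$, so this linear form is not zero on $S\otimes\Omega$. The subspace is therefore zero, and $n=0$. Thus $C_k\times V$ is a surface of bounded degree. Its image under $(z,w,y)\mapsto(x(z),x(w),\ell(z)y)$ lies in a hypersurface $Q=0$ of bounded degree. Evaluating at $(z,\phi(z),Y(z))$ gives (\ref{eq:relation}).

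\medskip

Dividing $Q$ by a power of its second variable, we may suppose that $Q(x,0,u)\neq0$. Then $Q(x,0,f_p)\equiv0\pmod{x^p}$. Let $d_0$, independent of $p$, bound the degree of $Q$. As $f$ is transcendental, the series $x^if^j$ with $i+j\leq d_0$ are linearly independent over $\QQ$. So some fixed maximal minor of the matrix of their coefficients is non-zero. For $p$ large, this minor involves only coefficients of index less than $p$, and it is non-zero modulo $p$. This forces $Q(x,0,u)=0$, a contradiction. The estimate (\ref{eq:main}) is proved.

\end{document}
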